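# Three-loop mixed QCD⊗EW corrections to heavy charged Higgs pair production in the THDM at electron-positron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $O(\alpha\alpha_s^2)$ corrections to $e^+e^-\to H^+H^-$ in the four $Z_2$-symmetric Two Higgs Doublet Models (THDMs), one order beyond the existing two-loop calculation. The result is in closed form and holds for any $\tan\beta$ and any energy above threshold, at leading power in $m_t^2/m_{H^\pm}^2$. The new ingredient is the three-loop vector–scalar–scalar correlator of massless QCD, which we obtain by solving its anomalous conformal Ward identity. The relative correction does not depend on the scattering angle. For type-II with $m_{H^\pm}=800$ GeV, $\sqrt s=3$ TeV and $\tan\beta=50$, the quark-loop vertex correction is $-3.7\%$. Its variation between the scales $\mu=m_{H^\pm}$ and $\mu=\sqrt s$ falls from 0.12 percentage points at two loops to 0.02 at three loops.

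**Keywords:** N³LO QCD⊗EW corrections, THDM, charged Higgs boson

## I. Introduction

The discovery of the 125 GeV Higgs boson [1] left open whether the scalar sector is minimal. A second doublet [2] would bring a charged scalar $H^\pm$. In the type-II and type-Y models, $B\to X_s\gamma$ data require its mass to exceed about 800 GeV [3]. Such a particle could be pair produced at a multi-TeV $e^+e^-$ collider, where the rate depends on $\tan\beta$ only through loops.

The one-loop corrections to $e^+e^-\to H^+H^-$ were computed in Refs. [4], and their Yukawa logarithms were studied in Ref. [5]. To our knowledge, the highest order available in QCD is the $O(\alpha\alpha_s)$ calculation of Zhang *et al.* [6]. They kept the quark masses, evaluated the integrals numerically, and found corrections of up to 11.5% at large $\tan\beta$. An effect of this size calls for the next order, which involves three-loop vertex diagrams with three off-shell legs.

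In this paper we obtain that order for $m_{H^\pm}\gg m_t$, building on several known ideas. Conformal symmetry fixes certain three-point functions of currents [7], and QCD violates it through its $\beta$ function [8]. Mondejar and Melnikov [9] found such a violation in the three-loop $\langle VVA\rangle$ correlator, as an expansion in a ratio of momenta. Braun and Manashov [10] used conformal symmetry in non-integer dimensions to gain a loop order for evolution kernels, and Lagrangian insertions are a standard source of rational integrands [11]. Here we compute the symmetry-breaking term of the vector–scalar–scalar correlator for arbitrary momenta.

Section II specifies the couplings. Section III contains the derivation, which ends with the main result, Eqs. (22)–(26). Section IV gives numerical values and Sec. V a summary. Appendix A solves the differential equation used in Sec. III, and Appendix B tests the answer against an independent calculation.

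## II. THDM with $Z_2$ symmetry

We keep the Yukawa couplings of the third quark generation,

$$
\mathcal L=-H^+O+\text{h.c.},\qquad O=h_t\,\bar t_Rb_L+h_b\,\bar t_Lb_R .
\tag{1}
$$

Up to signs, $h_t=\sqrt2\,\bar m_t\cot\beta/v$ in all four types. The bottom coupling is $h_b=\sqrt2\,\bar m_b\cot\beta/v$ in types I and X, and $h_b=\sqrt2\,\bar m_b\tan\beta/v$ in types II and Y. The masses $\bar m_q(\mu)$ are $\overline{\rm MS}$ masses. The model enters through the single combination

$$
\mathcal Y(\mu)=\frac{3\,(h_t^2+h_b^2)}{16\pi^2}.
\tag{2}
$$

We write $m\equiv m_{H^\pm}$ and drop terms of relative order $m_t^2/m^2$ and $m_Z^2/s$. Quarks are therefore massless except in the couplings (1).

## III. Description of calculation

### A. Conventions and setup

We use $a_s=\alpha_s/\pi$, $\beta_0=(11-\frac23n_f)/4$ and

$$
\rho=\frac{4m^2}{s},\qquad \kappa=\sqrt{1-\rho},\qquad \tau=\ln\frac{1+\kappa}{1-\kappa}.
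$$

The mass and field of $H^\pm$ are renormalized on shell. All couplings are renormalized in the $\overline{\rm MS}$ scheme.

The $O(\alpha\alpha_s^n)$ corrections with $n\ge1$ come from quark loops in the gauge-boson self-energies and in the $VH^+H^-$ vertex, $V=\gamma,Z$. Three other classes drop out:

1. Vector–scalar mixing in the $s$ channel vanishes against the conserved electron current.
2. Mixing of $H^\pm$ with $G^\pm$ or $W^\pm$ would need a tree-level $VG^\pm H^\mp$ or $VW^\pm H^\mp$ vertex, which the model lacks.
3. At $O(\alpha_s^2)$, $V$ can couple to a separate quark loop that emits two gluons. Its vector coupling gives zero by Furry's theorem, and its axial coupling cancels within each doublet.

In the remaining vertex diagrams, chirality removes the $h_th_b$ terms. There are too few vectors for an $\epsilon$ tensor. Attaching $V$ to the $t$ line or to the $b$ line gives opposite results per unit charge, so the sum is proportional to the charge of $H^+$. The photon and $Z$ vertices thus acquire a common factor $1+\mathcal F$.

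In Euclidean space, let

$$
G^\mu=\langle O(x_1)O^\dagger(x_2)J^\mu(x_3)\rangle,\qquad \Pi=\langle O(x_1)O^\dagger(x_2)\rangle,
$$

where $J^\mu$ is a conserved current under which $O$ has unit charge. We define

$$
x=x_1-x_3,\quad y=x_2-x_3,\quad z=x-y,\qquad X=x^2,\quad Y=y^2,\quad Z=z^2,
$$

$$
e_1=x/X,\qquad e_2=y/Y,\qquad E=e_2-e_1 .
$$

The current Ward identity fixes the normalization,

$$
(\partial_x+\partial_y)\cdot G=[\delta^4(y)-\delta^4(x)]\,\Pi(Z).
\tag{3}
$$

At lowest order,

$$
\Pi=\frac{8\mathcal Y}{\pi^2Z^3},\qquad G^\mu=\frac{4\mathcal Y}{\pi^4}\,G_0^\mu,\qquad G_0^\mu=\frac{E^\mu}{XYZ^2}.
$$

A tilde denotes the Fourier transform with $e^{i(k_1\cdot x+k_2\cdot y)}$, and $q=k_1+k_2$. For $k_1^2=k_2^2=k^2$, write $\tilde G^\mu=i(k_1-k_2)^\mu\,\mathcal V(q^2)$. The inverse propagator is $k^2+m^2-\tilde\Pi$ and the vertex is $(k_1-k_2)^\mu(1-\mathcal V)$. Equation (3) gives $\mathcal V(0)=d\tilde\Pi/dk^2$, whose real part is removed by the on-shell field renormalization. The relative correction to the cross section is therefore $2\,{\rm Re}\,\mathcal F$, with

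$$
\mathcal F=\mathcal V(0)-\mathcal V(q^2),\qquad k^2=-m^2-i0,\quad q^2=-s-i0 .
\tag{4}
$$

The two-point function is known [12]. With $\ell=\ln(k^2/\mu^2)$, it obeys $d(\tilde\Pi/k^2)/d\ell=\mathcal Y\,\mathcal D(\ell)$, where

$$
\begin{aligned}
\mathcal D={}&1+a_s\Big(\frac{17}3-2\ell\Big)+a_s^2\Big[\frac{10801}{144}-\frac{39}2\zeta_3-\Big(\frac{65}{24}-\frac23\zeta_3\Big)n_f\\
&-\Big(\frac{106}3-\frac{11}9n_f\Big)\ell+(2+\beta_0)\ell^2\Big].
\end{aligned}
\tag{5}
$$

### B. Three-loop correlator in position space

Let $\delta_\xi$ generate a dilatation or special conformal transformation $\xi$, acting with the canonical dimension 3 at each point. Put $\omega=\partial\cdot\xi/4$ and $\omega_i=\omega(x_i)$. At separated points the conformal Ward identity of QCD reads [8]

$$
\delta_\xi G^\mu=2\gamma_m(\omega_1+\omega_2)G^\mu+B(a_s)\!\int\! d^4x_0\,\omega(x_0)\,\langle F^2(x_0)\,O\,O^\dagger J^\mu\rangle .
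\tag{6}
$$

Here $\gamma_m=a_s+\dots$ is the mass anomalous dimension, $F^2$ is the squared gluon field strength, and $B$ starts with a constant times $\beta_0a_s$.

The four-point function in Eq. (6) starts at $O(a_s)$. Only this lowest order is needed for $G^\mu$ through $O(a_s^2)$, and at this order it is conformally covariant.

**The insertion.** By covariance we may send $x_0\to\infty$. This selects the coefficient of $F^2$ in the operator product of the three currents, that is, the quark loop in a constant field averaged over orientations [13].

Absorb the coupling into the field. With $r=x_i-x_j$, the quark propagator is

$$
\frac{e^{i\int A\cdot dx}}{2\pi^2r^4}\Big[\gamma\cdot r-\frac i8\,r^2F_{\alpha\beta}\,r_\lambda\gamma_{\alpha\beta\lambda}\Big],
$$

where $\gamma_{\alpha\beta\lambda}$ is the antisymmetrized product and the phase is taken along the straight line. The second-order term in the bracket averages to zero. The three phases combine into $\exp(-\frac i2F_{\alpha\beta}x_\alpha y_\beta)$.

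The trace of the three brackets is $N_0^\mu=Xy^\mu-Yx^\mu$ at zeroth order. Using $\langle F_{\alpha\beta}F_{\gamma\delta}\rangle=\frac{F^2}{12}(\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma})$, the second order is

$$
\begin{aligned}
\frac{F^2}{192}\Big\{&-2\big[XY-(x\cdot y)^2\big]N_0^\mu+YZ\big[N_0^\mu+2(y\cdot z)x^\mu\big]\\
&+XZ\big[N_0^\mu+2(x\cdot z)y^\mu\big]+XY\big[N_0^\mu+2(x\cdot y)z^\mu\big]\Big\}.
\end{aligned}
$$

The first term comes from the phase, and the others from the three pairs of spin terms. Mixed terms vanish because $x,y,z$ are coplanar. The sum equals $\frac{F^2}{384}XY(Pe_1^\mu+Qe_2^\mu)$, with

$$
P=X^2-Y^2-3Z^2-2YZ+2XY,\qquad Q=X^2-Y^2+3Z^2+2XZ-2XY .
$$

To restore $x_0$, let $d_i=(x_0-x_i)^2$ and $e_0=(x_0-x_3)/d_3$. A hat denotes the substitution

$$
X\to\hat X=\frac{X}{d_1d_3},\qquad Y\to\hat Y=\frac{Y}{d_2d_3},\qquad Z\to\hat Z=\frac{Z}{d_1d_2}.
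$$

The unique covariant function with the above limit is proportional to

$$
I^\mu=\frac{(e_1-e_0)^\mu\hat P+(e_2-e_0)^\mu\hat Q}{XYZ^2}.
\tag{7}
$$

**Integration over $x_0$.** We integrate Eq. (7) in $d=4+2\eta$ dimensions, with

$$
\langle f\rangle=\frac{\Gamma(1+2\eta)}{\Gamma(1+\eta)^2\,\Gamma(1-\eta)}\int\frac{d^dx_0}{\pi^{d/2}}\,f .
$$

Since $I$ has weight 4 at $x_0$,

$$
\delta_\xi\langle I\rangle=2\eta\,\langle\omega I\rangle .
\tag{8}
$$

The $O(\eta)$ coefficient of $\langle I\rangle$, which we call $U$, therefore has a variation equal to twice the finite part of $\langle\omega I\rangle$. This is the source in Eq. (6), up to normalization and contact terms.

The two-point integrals are

$$
\langle\hat X^2\rangle=\frac{2(1-\eta)}{\eta}X^\eta,\qquad \langle\hat X^2e_0\rangle=\Big(1-\frac\eta2\Big)\langle\hat X^2\rangle\,e_1,
$$

with analogous formulas for $\hat Y^2$ and for $\langle\hat Z^2\rangle$. Put

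$$
\Phi=\Big\langle\frac1{d_1d_2d_3}\Big\rangle,\qquad b_1=\langle\hat X\hat Z\rangle,\qquad b_2=\langle\hat Y\hat Z\rangle,\qquad b_3=\langle\hat X\hat Y\rangle .
$$

The identities $\langle\partial_0\cdot[(x_0-x_i)/(d_1d_2d_3)]\rangle=0$ [14] give

$$
b_2+b_3=\tfrac2\eta Y^\eta-2\eta Y\Phi,\quad b_1+b_3=\tfrac2\eta X^\eta-2\eta X\Phi,\quad b_1+b_2=\tfrac2\eta Z^\eta-2\eta Z\Phi .
$$

Differentiation with respect to $x_3$ gives $\langle\hat X\hat Ze_0\rangle=e_1b_1+\frac12\partial_3b_1$ and $\langle\hat Y\hat Ze_0\rangle=e_2b_2+\frac12\partial_3b_2$. Collecting terms,

$$
\begin{aligned}
XYZ^2\langle I\rangle={}&E\Big[\Big(\frac{12}\eta-6\Big)Z^\eta-2X^\eta-2Y^\eta+2\eta(X+Y-3Z)\Phi\Big]\\
&+(6-2\eta)(X^\eta e_1-Y^\eta e_2)+2\eta\,\partial_3\big[(X-Y)\Phi\big].
\end{aligned}
\tag{9}
$$

From here on $\Phi$ is the four-dimensional triangle function. The $O(\eta)$ coefficient is given by

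$$
\begin{aligned}
XYZ^2\,U={}&E\big[6\ln^2Z-6\ln Z+2-2\ln XY+2(X+Y-3Z)\Phi\big]\\
&+6(e_1\ln X-e_2\ln Y)+2\,\partial_3\big[(X-Y)\Phi\big].
\end{aligned}
\tag{10}
$$

**General solution.** No operator with the quantum numbers of $O$ or $J$ has dimension below 3. The contact terms are therefore constant multiples of $\omega_iG_0$. Antisymmetry under $x_1\leftrightarrow x_2$ equates the coefficients at $x_1$ and $x_2$. These terms are variations of logarithms:

$$
\delta_\xi(G_0\ln Z)=(\omega_1+\omega_2)G_0,\qquad \delta_\xi\big(G_0\ln\tfrac{XY}Z\big)=2\omega_3G_0 .
$$

The $\gamma_m$ term in Eq. (6) is solved by $G_0$ times a function of $Z$. The only solution of the homogeneous equation is $G_0$ [7]. Hence

$$
G=\frac{4\mathcal Y}{\pi^4}\Big[f(Z)\,G_0+\beta_0a_s^2\,(n\,U+n'\,G_0\ln XY)\Big].
\tag{11}
$$

The three unknowns $n$, $n'$ and $f$ are fixed in turn.

First, the renormalization group requires the double logarithm $(2+\beta_0)a_s^2\ln^2(\mu^2Z)\,G_0$. The $\gamma_m$ term supplies the 2, so Eq. (10) gives $n=1/6$.

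Second, the current must be conserved at separated points. The triangle function obeys $\Box_3\Phi=-4/(XY)$ and

$$
(X-Y)\Phi+X(X-Y-Z)\,\partial_X\Phi-Y(Y-X-Z)\,\partial_Y\Phi=\ln(X/Y).
$$

These relations give the following divergences.

| $W$ | $(XY)^2\,\partial_3\cdot[W/(XY)]$ |
|---|---|
| $E\ln XY$ | $-2(X-Y)$ |
| $e_1\ln X-e_2\ln Y$ | $2(X-Y)+(X+Y-Z)\ln(X/Y)$ |
| $E(X+Y-3Z)\Phi+\partial_3[(X-Y)\Phi]$ | $-4(X-Y)-3(X+Y-Z)\ln(X/Y)$ |

The logarithms cancel in $U$, which checks Eq. (9). The rational terms cancel for $n'=2/3$.

Third, we move multiples of $G_0$ that depend only on $Z$ into $f$. The remaining $\beta_0$ term is $\frac13\beta_0a_s^2R$, where

$$
\begin{aligned}
R=\frac1{XYZ^2}\Big\{&E\Big[2+\ln\frac{XY}{Z^2}+(X+Y-3Z)\Phi\Big]\\
&+3e_1\ln\frac XZ-3e_2\ln\frac YZ+\partial_3\big[(X-Y)\Phi\big]\Big\}.
\end{aligned}
\tag{12}
$$

As $x\to0$, $\Phi\to[2-\ln(X/Y)]/Y$ and all terms proportional to $e_1$ cancel. The same happens to $e_2$ as $y\to0$. So $R$ contributes no delta functions to Eq. (3), and that equation determines $f$. The result is

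$$
G^\mu=\frac{Z\,\Pi(Z)}{2\pi^2}\,\frac{E^\mu}{XY}+\frac{4\mathcal Y}{3\pi^4}\,\beta_0a_s^2\,R^\mu+O(a_s^3).
\tag{13}
$$

### C. Transformation to momentum space

**First term.** This term is linear in $\Pi$, so it suffices to treat $\tilde\Pi=(k^2)^{1-\gamma}$. Then $Z\Pi$ transforms into $-4(1-\gamma)(2-\gamma)(k^2)^{-\gamma}$, and

$$
(k_1-k_2)^\mu\,\mathcal V=(1-\gamma)(2-\gamma)\int\frac{d^4l}{\pi^2}\,\frac{(k_1-k_2-2l)^\mu}{(l^2)^\gamma(l-k_1)^2(l+k_2)^2}.
$$

Let $q^2=2k^2(1-\cos\vartheta)$ and $S(c)=\sum_{N\ge1}\sin N\vartheta/(N^2-c^2)$. By a Gegenbauer expansion [14], the scalar triangle with power $\nu$ of $1/l^2$ equals $2(k^2)^{-\nu}S(1-\nu)/\sin\vartheta$. Contracting with $k_1-k_2$ gives

$$
(k^2)^\gamma\,\mathcal V=\frac1{1+\cos\vartheta}\Big\{\frac{2(1-\gamma)(2-\gamma)}{\sin\vartheta}\big[\cos\vartheta\,S(1-\gamma)-S(2-\gamma)\big]-1\Big\}.
\tag{14}
$$

Shifting $N$ shows that $\mathcal K(c)=2\partial_\vartheta S(c)+2icS(c)$ obeys

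$$
\mathcal K(c+1)=e^{i\vartheta}\big[\mathcal K(c)-1/c\big]-1/(1+c).
$$

Applying this twice, starting from $c=-\gamma$, yields

$$
\mathcal V(q^2)-\mathcal V(0)=\frac{\gamma}{(k^2)^{\gamma}}\Big\{1+\frac2{1+\cos\vartheta}\Big[\cos\vartheta\,\partial_\vartheta-\frac1{\sin\vartheta}+\gamma\sin\vartheta\Big]S(\gamma)\Big\}.
\tag{15}
$$

Write the braces as $f_0+\gamma f_1+\gamma^2f_2+\dots$, using $S={\rm Cl}_2(\vartheta)+\gamma^2{\rm Cl}_4(\vartheta)+\dots$. For the actual two-point function, $\gamma$ acts as $-\partial_\ell$. The first term of Eq. (13) thus contributes

$$
\mathcal F_1=\mathcal Y\,(f_0-f_1\partial_\ell+f_2\partial_\ell^2)\,\mathcal D(\ell).
\tag{16}
$$

**Second term.** We integrate over $y$ at fixed $z$ first. The vector $R$ is divergence free and falls as $|y|^{-6}\ln|y|$. Its zeroth moment and the symmetric part of its first moment therefore vanish. The antisymmetric part vanishes because it can depend only on $z$.

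It follows that the $z$ integral converges, and that $\tilde R$ is transverse to $q$ and vanishes at $q=0$. Any other treatment of the point $x=y=0$ adds a constant to $\mathcal V$, which cancels in Eq. (4). We define the function $g$ by

$$
\pi^{-4}\tilde R^\mu=-\tfrac{3i}4\,(k_1-k_2)_\perp^\mu\,g,\qquad\text{so that}\qquad \mathcal F_2=\mathcal Y\,\beta_0a_s^2\,g .
\tag{17}
$$

Let $\mathcal S=z\cdot R$ and $D=\pi^{-4}\tilde{\mathcal S}$. The exponent of the transform is $i(q\cdot y+k_1\cdot z)$, so $z$ acts as $-i\partial/\partial k_1$ at fixed $q$. For $k_1^2=k_2^2$ one has $\kappa^2=-4k_{1\perp}^2/q^2$, and hence

$$
D=-\tfrac32\,\kappa^{-2}\,\partial_\kappa(\kappa^3g),\qquad g=-\frac2{3\kappa^3}\int_0^\kappa d\kappa'\,\kappa'^2D .
\tag{18}
$$

The lower limit follows from regularity at $k_{1\perp}=0$.

To find $D$, we use the Fourier self-duality of scalar functions of degree $-4$, known from the study of ladder diagrams [15]. With $U_n$ a Chebyshev polynomial of the second kind,

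$$
\int\frac{d^4y}{\pi^2}\,e^{iq\cdot y}\,\frac{U_n(\hat y\cdot\hat z)}{Y^{\nu}}=i^n4^{2-\nu}\,\frac{\Gamma(\frac n2+2-\nu)}{\Gamma(\frac n2+\nu)}\,\frac{U_n(\hat q\cdot\hat z)}{(q^2)^{2-\nu}} .
$$

In the double transform of $Y^{-\nu}Z^{\nu-2}U_n$ the Gamma functions cancel. The outcome is 16 times the original function, with $(X,Y,Z)\to(k_2^2,k_1^2,q^2)$.

The function $Z^2\mathcal S$ has degree $-4$. Up to logarithms it behaves as $1/(YZ)$ for $Y\to0$ and as $Z/Y^3$ for $Z\to0$. It is therefore a superposition of such terms with $1<{\rm Re}\,\nu<2$. Since $Z^2$ acts as $\Box_{k_1}^2$, at $q^2=1$ we obtain

$$
\Box_{k_1}^2D=16\,\mathcal S(X=k_2^2,\;Y=k_1^2,\;Z=1).
\tag{19}
$$

The transform $D$ is bounded at $k_1=0$ and $k_2=0$, because $\mathcal S$ is integrable at large $x$ or $y$. It vanishes for $k_1\to\infty$, which by scaling is the limit $q\to0$. By Liouville's theorem, Eq. (19) has only one such solution. Appendix A constructs it.

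### D. N³LO QCD⊗EW corrections

The physical region is reached by continuing to $\vartheta=\pi-i\tau$ and then rotating all invariants by a common phase. The rotation leaves $f_i$ and $g$ unchanged, so they are real. Define

$$
c_n=-\tfrac12\big[{\rm Li}_n(-e^{\tau})-(-1)^n{\rm Li}_n(-e^{-\tau})\big],
\tag{20}
$$

so that $c_1=\frac12\ln(s/m^2)$ and $dc_n/d\tau=c_{n-1}$. We also need the two-loop ladder function [16]

$$
\begin{aligned}
\phi_2={}&6\big[{\rm Li}_4(w)-{\rm Li}_4(\bar w)\big]-3\ln(w\bar w)\big[{\rm Li}_3(w)-{\rm Li}_3(\bar w)\big]\\
&+\tfrac12\ln^2(w\bar w)\big[{\rm Li}_2(w)-{\rm Li}_2(\bar w)\big],
\end{aligned}
\tag{21}
$$

evaluated at $w=(1+\kappa)/2$ and $\bar w=(1-\kappa)/2$. Equation (15) and Appendix A give

$$
f_0=1-\frac{1+\kappa^2}{\kappa^2}\,c_1+\frac{\rho^2}{2\kappa^3}\,c_2,\qquad f_1=\frac{2c_2}\kappa,\qquad f_2=-\frac{1+\kappa^2}{\kappa^2}\,c_3+\frac{\rho^2}{2\kappa^3}\,c_4,
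\tag{22}
$$

$$
g=\frac2{3\kappa^3}\Big[\rho\,\phi_2-\frac94\rho^2c_4-\frac32\kappa\rho\,c_3-3\zeta_3\kappa(2+\kappa^2)+(\rho c_1+2\kappa^2)c_2-2\kappa c_1^2\Big].
\tag{23}
$$

Setting $n_f=6$, $\mu=m$ and $\ell=-i\pi$ in Eqs. (16) and (17), the vertex correction is

$$
\delta_{\rm vert}=2\,{\rm Re}\,\mathcal F=2\,\mathcal Y(m)\,\big[K_0+K_1\,a_s(m)+K_2\,a_s^2(m)\big],
\tag{24}
$$

$$
\boxed{
\begin{aligned}
K_0&=f_0,\qquad K_1=\frac{17}3f_0+2f_1,\\
K_2&=\Big(\frac{8461}{144}-\frac{31}2\zeta_3-\frac{15}4\pi^2\Big)f_0+28f_1+\frac{15}2f_2+\frac74\,g .
\end{aligned}}
\tag{25}
$$

For another scale, let $L_\mu=\ln(\mu^2/m^2)$ and evaluate the couplings at $\mu$. Then

$$
K_1\to K_1+2L_\mu K_0,\qquad K_2\to K_2+\tfrac34L_\mu(5K_1+9K_0)+\tfrac{15}4L_\mu^2K_0 .
$$

It remains to add the self-energies. Massless quarks do not mix $W^3$ and $B$. Summed over quark chiralities, the squared isospins give $9/2$ and the squared hypercharges give $11/2$. The squared couplings are therefore multiplied by $1-9g_2^2\Pi_V/(48\pi^2)$ and $1-11g_1^2\Pi_V/(48\pi^2)$, where $\Pi_V$ is the massless vacuum polarization.

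The Born amplitudes for left- and right-handed electrons are proportional to $g_1^2+g_2^2$ and $2g_1^2$. The complete quark-loop correction for unpolarized beams is thus

$$
\frac{d\sigma}{d\sigma_0}-1=\delta_{\rm vert}-\frac{(g_1^2+g_2^2)(11g_1^4+9g_2^4)+44g_1^6}{24\pi^2\,[(g_1^2+g_2^2)^2+4g_1^4]}\;{\rm Re}\,\Pi_V .
\tag{26}
$$

The function $\Pi_V$ is known [17]. With the gauge couplings taken at $\mu^2=s$,

$$
\begin{aligned}
{\rm Re}\,\Pi_V={}&\frac53+\Big(\frac{55}{12}-4\zeta_3\Big)a_s+\Big[\frac{41927}{864}-\frac{829}{18}\zeta_3+\frac{25}3\zeta_5\\
&-\Big(\frac{3701}{1296}-\frac{19}9\zeta_3\Big)n_f-\frac{\pi^2}2\beta_0\Big]a_s^2 .
\end{aligned}
$$

Equation (26) does not depend on the scattering angle. This extends to three loops the observation made in Ref. [6] at two loops.

## IV. Numerical results and discussion

The numbers in this section were evaluated by hand from the closed formulas. At threshold,

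$$
f_0=\tfrac23-\tfrac83\ln2,\qquad f_1=4\ln2,\qquad f_2=-2\zeta_3-\tfrac43\ln2,
$$

$$
g=-\tfrac{13}6\zeta_3-\tfrac83\ln^22+\tfrac89\ln2 .
$$

For $s\gg m^2$, $g\to\pi^2/9-6\zeta_3$ and $f_0\to1-\ln(s/m^2)$. The latter limit reproduces the one-loop Yukawa logarithm [5]. In Table I, the last two rows correspond to $m=1200$ and $800$ GeV at $\sqrt s=3$ TeV.

**Table I.** Coefficients of the vertex correction.

| $s/m^2$ | $K_0=f_0$ | $f_1$ | $f_2$ | $g$ | $K_1$ | $K_2$ |
|---|---|---|---|---|---|---|
| 4 | −1.182 | 2.773 | −3.328 | −3.270 | −1.151 | 43.27 |
| 6.25 | −1.450 | 3.557 | −4.576 | −3.698 | −1.102 | 54.28 |
| 14.0625 | −2.016 | 5.396 | −7.874 | −4.411 | −0.635 | 78.03 |

Consider type-II with $m=800$ GeV, $\sqrt s=3$ TeV and $\tan\beta=50$, where $h_t$ is negligible. As illustrative inputs we take $v=246.2$ GeV, $\alpha_s(m)=0.0905$ and $\bar m_b(m)=2.45$ GeV. These run to $\alpha_s(\sqrt s)=0.0796$ and $\bar m_b(\sqrt s)=2.266$ GeV. Table II shows the resulting partial sums.

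**Table II.** $\delta_{\rm vert}$ in percent.

| Scale | One loop | Through two loops | Through three loops |
|---|---|---|---|
| $\mu=m$ | −3.79 | −3.83 | −3.71 |
| $\mu=\sqrt s$ | −3.24 | −3.71 | −3.72 |

The difference between the two scales shrinks from 0.55 to 0.12 and then to 0.02 percentage points. At $\mu=m$ the two terms of $K_1$ nearly cancel, so the two-loop term understates the higher orders. The three-loop term is more than three times as large and has the opposite sign. The $O(\alpha\alpha_s^2)$ self-energy term in Eq. (26) is below $0.01\%$.

Equation (25) also accounts for the large two-loop effect in Ref. [6], which used the pole mass $M_b=4.78$ GeV in the Yukawa coupling. That choice replaces $K_1$ by

$$
K_1-\Big[\frac83+2\ln\frac{m^2}{M_b^2}\Big]K_0=46.0 .
$$

This is the mass logarithm familiar from $H\to b\bar b$ [18]. With $\alpha_s(\sqrt s)$, the pole-mass series gives $-14.4\%+8.4\%$, still more than two percentage points from the three-loop value.

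For a rough numerical comparison, we read the $\tan\beta$ scan of Ref. [6] as running from 7 to 50 at $\sqrt s=3$ TeV, as in its type-II density plot. Table III uses the electroweak inputs and pole masses of that reference.

**Table III.** Change of the corrections across the scan, in percentage points.

| $m$ [GeV] | $O(\alpha)$, here | $O(\alpha)$, [6] | $O(\alpha\alpha_s)$, here, $\alpha_s(\sqrt s)$ | $O(\alpha\alpha_s)$, here, $\alpha_s(m)$ | $O(\alpha\alpha_s)$, [6] |
|---|---|---|---|---|---|
| 800 | −14.4 | −13.9 | 8.4 | 9.5 | 9.8 |
| 1200 | −10.3 | −9.8 | 6.3 | 6.9 | 6.9 |

The two-loop values agree within about 3% for $\alpha_s(m)$. For $\alpha_s(\sqrt s)$, the scale stated in Ref. [6], ours are lower by 9–15%. We have not resolved this difference, which includes the top-mass terms omitted here.

## V. Summary

We have obtained the complete $O(\alpha\alpha_s^2)$ correction to $e^+e^-\to H^+H^-$ at leading power in $m_t^2/m_{H^\pm}^2$, for all four THDM types and with its full energy dependence. Its vertex part follows from the three-loop correlator (13) and is expressed through classical polylogarithms of weight at most four. With running Yukawa couplings the series is well behaved. At the large-$\tan\beta$ point considered, the new order reduces the scale variation to 0.02 percentage points.

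The result does not include three-loop power corrections in $m_t^2/m_{H^\pm}^2$, so it does not cover a light charged Higgs boson. This ratio is below 5% in the allowed type-II and type-Y region, and the mass dependence through two loops is available from Ref. [6]. Finite-width effects and higher orders in the electroweak couplings are separate corrections.

## Appendix A: Solution of the biharmonic equation

We use the complex variables standard for three-point integrals [19]. Set $Z=1$ and

$$
Y=w\bar w,\quad X=(1-w)(1-\bar w),\quad \Delta=w-\bar w,\quad L_X=\ln X,\quad L_Y=\ln Y .
$$

Write $a=1/w$, $b=1/(1-w)$ and $\{f\}=f-f|_{w\leftrightarrow\bar w}$. On axially symmetric functions $\Box=4\Delta^{-1}\partial\bar\partial\,\Delta$, so Eq. (19) becomes

$$
(\partial\bar\partial)^2(\Delta D)=\Delta\mathcal S .
\tag{A1}
$$

The triangle function is $\Phi=\phi/\Delta$, where

$$
\phi=2\{{\rm Li}_2(w)\}+L_Y\ln\frac{1-w}{1-\bar w},\qquad \partial\phi=-aL_X-bL_Y,\qquad \bar\partial\phi=\bar aL_X+\bar bL_Y .
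$$

Insert $z\cdot e_1=(b+\bar b)/2$, $z\cdot e_2=-(a+\bar a)/2$ and $z\cdot\partial_3=\partial+\bar\partial$ into Eq. (12). Partial fractions, using $ab=a+b$, give

$$
\Delta\mathcal S=s_\phi\,\phi+s_XL_X+s_YL_Y+s_1,
$$

$$
s_\phi=-\frac{3+w+\bar w}{2Y^2}-\frac{5-w-\bar w}{2X^2}+\frac{3(X+Y)}{2X^2Y^2},
$$

$$
s_X=\{-a^2\bar a+\tfrac12a^2\bar b+\tfrac12a\bar b-a\bar b^2\},\qquad s_1=\{2a\bar b+a^2\bar b+a\bar b^2\}.
$$

Both sides of Eq. (A1) are odd under $w\to1-w$. This fixes $s_Y$ and the corresponding terms below.

Besides $\phi$ and $\phi_2$, we need the single-valued function

$$
A(w)=2\,{\rm Li}_3(w)+2\,{\rm Li}_3(\bar w)-L_Y\big[{\rm Li}_2(w)+{\rm Li}_2(\bar w)\big].
$$

The solution is $\Delta D=H_4+H_3+H_2+18\zeta_3\Delta$, with

$$
\begin{aligned}
H_4={}&\tfrac12(3-w-\bar w)\,\phi_2(w)-\tfrac12(1+w+\bar w)\,\phi_2(1-w)+\tfrac32(X+Y)\,\phi_2\big(\tfrac w{w-1}\big),\\
H_3={}&-\tfrac94\Delta\,[A(w)+A(1-w)]+\tfrac38\Delta\,L_XL_Y(L_X+L_Y)\\
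&-\tfrac18\big[(4-w-\bar w)L_X+(2+w+\bar w)L_Y\big]\phi,\\
H_2={}&-\tfrac12\phi-\tfrac14\Delta\,(L_X-L_Y)^2 .
\end{aligned}
\tag{A2}
$$

**Verification of the equation.** For a coefficient $c$ that is linear in each of $w$ and $\bar w$,

$$
(\partial\bar\partial)^2(c\,\psi)=\big(c\,\partial\bar\partial+2c_w\bar\partial+2c_{\bar w}\partial+4c_{w\bar w}\big)\,\partial\bar\partial\psi .
$$

The required second derivatives are the following, together with their images under $w\to1-w$:

$$
\partial\bar\partial\phi=\{a\bar b\},\qquad \partial\bar\partial\phi_2(w)=-a\bar a\,\phi,\qquad \partial\bar\partial\phi_2\big(\tfrac w{w-1}\big)=\frac\phi{XY},\qquad \partial\bar\partial A=a\bar aL_X,
$$

$$
\partial\bar\partial(L_X\phi)=2\{a\bar b\}L_X,\qquad \partial\bar\partial\big[A(1-w)-\tfrac12L_YL_X^2\big]=(a\bar b+\bar ab)L_X .
$$

Applying $(\partial\bar\partial)^2$ to each piece gives these coefficients.

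| | $\phi$ | $L_X$ | rational |
|---|---|---|---|
| $H_4$ | $s_\phi$ | $\frac12\{a^2\bar a+a\bar b-a\bar b^2+3a^2\bar b\}$ | $\frac12s_1$ |
| $H_3$ | 0 | $-\frac12\{3a^2\bar a+2a^2\bar b+a\bar b^2\}$ | $\{a\bar b+a^2\bar b+a\bar b^2+\frac12a^2\bar a+\frac12b\bar b^2\}$ |
| $H_2$ | 0 | 0 | $-\frac12\{a^2\bar b+a\bar b^2+a^2\bar a+b\bar b^2\}$ |

The columns sum to $s_\phi$, $s_X$ and $s_1$, as required.

**Boundary conditions.** The functions have the limits:

- As $w\to0$: $\phi/\Delta\to2-L_Y$, $\phi_2/\Delta\to6-3L_Y+\frac12L_Y^2$ and $A\to0$.
- As $w\to1$: $\phi_2/\Delta\to6\zeta_3$ and $A\to4\zeta_3$.
- As $w\to\infty$: $A\to L_Y^3/6$, and $\phi_2$ follows from $\phi_2(1/w)=-\phi_2(w)$.

All logarithms cancel in $D$ in each limit. One finds $D=12\zeta_3-1$ at $w=0$ and $w=1$, and $D\to0$ at infinity. So Eq. (A2) is the required solution.

**Equal virtualities.** Here $w+\bar w=1$ and $\Delta=\kappa$, so that

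$$
L_X=L_Y=-2c_1,\qquad \phi=4c_2,\qquad \phi_2\big(\tfrac w{w-1}\big)=-12c_4 .
$$

We restrict to this line the derivatives

$$
w\,\partial A=\tfrac12(\phi+L_XL_Y),\qquad w\,\partial\phi_2=\tfrac32A-\tfrac14L_Y(\phi+L_XL_Y),
$$

and use $A=\frac72\zeta_3-\frac43\ln^32$ at $\kappa=0$. This gives

$$
A=2c_3+2\zeta_3-\tfrac43c_1^3,\qquad \frac{d\phi_2}{d\tau}=3c_3+3\zeta_3-2\kappa c_1c_2 .
$$

Equation (A2) then reduces to

$$
\kappa D=2\phi_2-9\rho\,c_4-9\kappa(c_3-\zeta_3)+(6c_1-2)c_2 .
\tag{A3}
$$

Differentiating $\kappa^3g$ from Eq. (23), with $d\tau/d\kappa=2/\rho$ and $dc_1/d\tau=\kappa/2$, gives $-\frac23\kappa^2D$. Since $\kappa^3g$ vanishes at $\kappa=0$, this proves Eq. (23).

## Appendix B: An independent check

For small Euclidean $q^2$, let $L=\ln(q^2/k^2)$. Omitting terms without $L$, Eqs. (22) and (23) give

$$
(f_0,\ f_1,\ f_2,\ g)\simeq\frac{q^2}{k^2}\Big(\frac L3,\ -\frac L2,\ \frac L6,\ -\frac{L^2}6+\frac{3L}2\Big).
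$$

These logarithms must come from the current $J$ in the operator product $O\times O^\dagger$. At $\mu^2=k^2$ they must therefore equal $\mathcal Y\,(q^2/3k^2)\,C\int dL\,D_V$. Here $C$ is the Wilson coefficient of $J$ and $D_V$ is the Adler function.

At $O(a_s^2)$ we keep only the $n_f$ terms and write them through $\beta_0$. Then [17]

$$
D_V=1+a_s+\beta_0a_s^2\big(\tfrac{11}2-4\zeta_3-L\big).
$$

The $L^2$ term of $g$ has exactly the required value. The single logarithm gives, at $L=\ell=0$,

$$
C\,D_V=\mathcal D+\tfrac32\mathcal D'+\tfrac12\mathcal D''+\tfrac92\beta_0a_s^2 .
$$

With Eq. (5), this predicts

$$
C=1+\tfrac53a_s+\tfrac{21}4\beta_0a_s^2 .
\tag{B1}
$$

The coefficient $C$ can also be computed without conformal symmetry, from forward scattering of the scalar current off a quark with zero momentum. We use the Feynman-gauge gluon propagator multiplied by $(e^{5/3}\mu^2/l^2)^u$. In units of $e^{5u/3}a_s/3$ times the tree amplitude, the one-loop diagrams give

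$$
\begin{aligned}
\text{self-energy:}\quad&-\frac1u-\frac2{1-u}+\frac1{2-u},\\
\text{two vertices:}\quad&\frac8u+\frac4{1-u}-\frac4{1+u},\\
\text{box:}\quad&-\frac1u+\frac2{1+u}-\frac1{2+u}.
\end{aligned}
$$

Their sum, with the prefactor restored, is $(a_s/u)(2+B_1u+B_2u^2+\dots)$, where $B_1=\frac{10}3$ and $B_2=\frac{77}{18}$.

At large $n_f$ the anomalous dimension is $2\gamma_m=a_s[2+\Gamma_1\beta_0a_s+\Gamma_2(\beta_0a_s)^2]$, with $\Gamma_1=\frac53$ and $\Gamma_2=-\frac{35}{18}$ [12]. The standard large-$n_f$ $\overline{\rm MS}$ subtraction [20] then gives

$$
C=1+(B_1-\Gamma_1)\,a_s+\big(B_2-\tfrac12\Gamma_2\big)\beta_0a_s^2=1+\tfrac53a_s+\tfrac{21}4\beta_0a_s^2 .
$$

This agrees with Eq. (B1). The comparison tests the insertion, its normalization and the Fourier transformation together.
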